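\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Limit on Solar Neutrino Flux Variability from Antineutrino Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Super-Kamiokande excludes periodic modulation of the solar $^8$B rate only above 5.1\%, which leaves room for Resonant-Spin-Flavor-Precession (RSFP). For three Majorana neutrinos and any large-scale solar field we show, to all orders in the transition moments, that the amplitude at any frequency is at most 12 times the $\bar\nu_e$ appearance probability, plus a term set by the core field alone. With the KamLAND limit for an undistorted spectrum and astrophysical limits on the moments and field, the amplitude is at most 0.1\%. It is at most 0.3\% if the convection zone holds a field of arbitrary structure and up to 100 kG rms. The core term appears at twice the synodic rotation frequency, and needs neither antineutrinos nor an $m=2$ field.
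\end{abstract}
\maketitle

Twenty-two years of Super-Kamiokande data \cite{sk} show no periodicity in the solar $^8$B neutrino rate apart from that of the earth's orbit, and exclude amplitudes above 5.1\% (95\% CL) at frequencies below 55 y$^{-1}$. This does not dispose of the mechanism proposed by Caldwell and Sturrock \cite{cs1}. They found a peak at 26.57 y$^{-1}$ in the first five years of data, and attributed it to a rotating $m=2$ magnetic structure acting through RSFP \cite{rsfp}, possibly as a correction to the Large-Mixing-Angle (LMA) solution. Such an effect could lie below the direct limit, and Ref.~\cite{sk} leaves it to future experiments. We show that, for three Majorana neutrinos, searches for solar antineutrinos already test it. The fractional amplitude $A$ of the Super-Kamiokande rate at any frequency obeys
\begin{equation}
A\le 12P+A_{\rm core}+A_{\rm cz},
\label{main}
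\end{equation}
where $P$ is the mean $\bar\nu_e$ appearance probability. The second term depends only on the field where the neutrinos are made, and the third is needed only if the convection zone field has small-scale structure. Under the conditions stated below, Eq.~\ref{main} gives $A\le0.1\%$ without such structure and $A\le0.3\%$ with it, 50 and 17 times below the direct limit.

We first recall what is known. The 26.57 y$^{-1}$ peak vanished when the data were released in 5-day bins \cite{yoo}, and its authors reinterpreted it as the alias of a 7\% modulation at 9.43 y$^{-1}$ \cite{cs2}. Neither is significant in the collaboration's full analysis \cite{sk}; a further study is in Ref.~\cite{ren}. For three active neutrinos and a product of moment and field of $10^{-6}\mu_B$\,G, Ref.~\cite{cs2} quotes a possible modulation of 2--3\% (see also \cite{bv}). For the same product Ref.~\cite{sk} quotes an expectation below 2\%, and below 0.1\% for RSFP acting alone. Antineutrino yields have been calculated for smooth interior fields \cite{ap,amm,bakhti} and for models of turbulence \cite{miranda,friedland}. Friedland \cite{friedland} showed, for two flavors, that the large mixing angle removes the RSFP level crossing, although neutrino and antineutrino levels still approach each other in the outer sun.

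It has long been expected that few antineutrinos imply little modulation, and sterile states were introduced partly for that reason \cite{cs2,cp}. The implication is not automatic. A field at the production point changes the flavor mixing even if no antineutrino emerges. Two successive flips can turn $\nu_2$ into $\nu_1$ and leave no antineutrino behind. Finally, $\bar\nu_3$ is only 2\% $\bar\nu_e$. We know of no earlier bound that controls these three effects.

In the mass basis $(\nu_i,\bar\nu_i)$ the Hamiltonian is \cite{rsfp,amm}
\begin{equation}
H=\begin{pmatrix}
xM^2+V\,ee^\dagger-V_n & \hat\mu B_\perp e^{i\phi}\\
\hat\mu^\dagger B_\perp e^{-i\phi} & xM^2-V\,e^*e^T+V_n
\end{pmatrix}.
\label{ham}
\end{equation}
Here $x=1/2E$, $e$ is the state $\nu_e$, $V=\sqrt2G_FN_e$ and $V_n=G_FN_n/\sqrt2$. We write $H=H_0+W$, where $W$ is the magnetic part. Since $\hat\mu$ is antisymmetric, the norm of $W$ is $b=\mu B_\perp$, with $\mu^2=|\mu_{12}|^2+|\mu_{13}|^2+|\mu_{23}|^2$. We use $\sin^2\theta_{12}=0.307$ and $\sin^2\theta_{13}=0.022$, so that $u_i=|e_i|^2=0.678$, 0.300, 0.022. Also $\Delta=x\Delta m^2_{21}$ with $\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$, and $|m_3^2-m_{1,2}^2|\ge\delta=2.4\times10^{-3}$ eV$^2$ in either ordering. Densities are those of the standard solar model \cite{ssm}, and $E\le16$ MeV. The field outside the sun is neglected.

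If the mass states reach the earth with probabilities $p_j$ and $\bar p_j$, the scattering rate and the $\bar\nu_e$ fraction are
\begin{equation}
\Gamma=\sum_j(\sigma_jp_j+\bar\sigma_j\bar p_j),\qquad p=\sum_ju_j\bar p_j ,
\end{equation}
with cross sections in units of that of $\nu_e$. We leave out the ordinary effects of the earth's orbit and matter. The tree-level recoil spectrum is proportional to
\[
g_L^2+g_R^2(1-T/E)^2-g_Lg_Rm_eT/E^2,
\]
with $g_R=0.231$, $g_L=g_R+\frac12$ for $\nu_e$, $g_L=g_R-\frac12$ for $\nu_{\mu,\tau}$, and $g_L\leftrightarrow g_R$ for antineutrinos. A recoil threshold of 4.5 MeV requires $E>4.7$ MeV. The $\nu_e$ expression is then at least 0.516, and the $\nu_\mu$ expression is between 0.13 and 0.24 times it. A neutrino exceeds its antineutrino by between 0 and $g_L^2-g_R^2$, which is 0.481 for $\nu_e$ and 0.019 for $\nu_\mu$. These statements hold at every $T$, so
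\begin{gather}
0\le\bar\sigma_i\le\sigma_i\le0.76,\qquad 0\le\sigma_1-\sigma_2\le0.33,\nonumber\\
\sigma_i-\bar\sigma_i\le0.94u_i+0.037(1-u_i)\le2.6u_i .
\label{cs}
\end{gather}

Angle brackets will denote the average over production points and over the spectrum $w(E)$ of flux times $\nu_e$ cross section. With a standard fit to the $^8$B shape \cite{bh}, $w\propto E^2(15-E)^{2.75}(E-4.7)$ for $E$ in MeV. Its rms energy is below 10 MeV, and $E^2w<18$ MeV. The time average of $\langle p\rangle$ is $P$, and that of $\langle\Gamma\rangle$ is $\Gamma_0=0.44$ \cite{sk,sno}. The amplitude $A$ is the modulus of the average of $2\langle\Gamma\rangle e^{-2\pi ift}/\Gamma_0$ over a whole number of periods. Thus a term in $\langle\Gamma\rangle$ contributes to $A$ at most $2/\Gamma_0$ times its mean modulus. A term confined to an interval of length $D$ contributes at most $2D/\pi\Gamma_0$.

The starting point is that the six levels of $H_0$ form three doublets $(\nu_i,\bar\nu_i)$, which everywhere in the sun are separated by at least
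\begin{equation}
g=0.45\,\Delta .
\label{gap}
\end{equation}
To see this, rotate away $\theta_{23}$ and $\theta_{13}$, and for the moment drop the remaining coupling $V\sin\theta_{13}\cos\theta_{13}$ to the third state. Put $v=V\cos^2\theta_{13}$, $y=2V_n/v$ and
\[
\omega_\pm=\left[(v\pm\Delta\cos2\theta_{12})^2+\Delta^2\sin^22\theta_{12}\right]^{1/2}.
\]
Relative to $xm_1^2$, the four remaining levels are
\begin{align*}
\lambda_{1,2}&=\tfrac12[\Delta+(1-y)v\mp\omega_-],\\
\bar\lambda_{1,2}&=\tfrac12[\Delta-(1-y)v\mp\omega_+].
\end{align*}
In the sun $0.14\le y<1$. Three of the four intervals from doublet 1 to doublet 2 are plainly at least $\Delta\sin2\theta_{12}$. For the fourth, the triangle and Cauchy--Schwarz inequalities give
\begin{align}
\bar\lambda_2-\lambda_1&\ge(v^2+\Delta^2\sin^22\theta_{12})^{1/2}-(1-y)v\nonumber\\
&\ge\Delta\sin2\theta_{12}\sqrt{y(2-y)}\ge0.47\Delta .
\end{align}
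A coupling of norm $c$ between two blocks whose spectra are a distance $d$ apart moves no eigenvalue by more than $c^2/d$ \cite{mathias}. Since $V<7.9\times10^{-12}$ eV, the dropped coupling moves each level by less than $0.01\Delta$, and the third doublet stays more than $25\Delta$ from the others. This proves Eq.~\ref{gap}. The field moves each level by at most $b$, and we assume $b\le g/4$ throughout, which allows $\mu B$ up to $4\times10^{-5}\mu_B$\,G.

The length $1/g$ is less than 190 km. We call a field large-scale if its strength and direction vary only over lengths $\ell\gg1/g$. This is true in the radiative zone, where Ohmic decay has erased features smaller than about $R_\odot/20$ \cite{fg}. By the adiabatic theorem for separated groups of levels \cite{kato}, transitions between doublets then have probabilities of order $(g\ell)^{-2}$, or $3\times10^{-5}$. We neglect these, as well as the coherence between doublets, which is lost on averaging over the production point. The LMA prediction rests on the same two approximations. We assume nothing about transitions within a doublet, where the splitting vanishes with the density and a twisting field can be resonant.

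For a field that is large-scale everywhere, doublet $i$ therefore keeps the population $q_i=\langle e|\Pi_i|e\rangle$, where $\Pi_i$ is the spectral projector of the full $H$ at the production point. At the earth $p_i+\bar p_i=q_i$. With $Q=\sum_iq_i\sigma_i$, Eq.~\ref{cs} gives
\begin{equation}
0\le Q-\Gamma=\sum_i\bar p_i(\sigma_i-\bar\sigma_i)\le2.6\,p .
\label{flip}
\end{equation}
This part of the rate contributes at most $2(2.6)P/\Gamma_0<12P$ to $A$, whatever the field does along the path.

It remains to bound the variation of $Q$. A change of phase of the antineutrino states removes $\phi$, so $Q$ depends on the field only through $B_\perp$ at the production point. Let $z$ be the midpoint of the gap between doublets 1 and 2. The population below that gap is
\begin{equation}
q=\frac12-\frac1{2\pi}\int_{-\infty}^{\infty}\langle e|(H-z-i\xi)^{-1}|e\rangle\,d\xi ,
\end{equation}
with symmetric limits. Expand in $W$. The odd orders vanish, because $W$ exchanges neutrinos and antineutrinos. The unperturbed resolvent has norm at most $(g^2/4+\xi^2)^{-1/2}$, so the term of order $n\ge2$ is at most $\rho^n/\pi$, where $\rho=2b/g$. At a given point and energy the second-order term is a fixed multiple of $B_\perp^2$. Hence, if the core field is at most $B_c$ and $\rho$ is evaluated at $B_c$, then $q$ stays in an interval of length
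\begin{equation}
\frac{\rho^2}{\pi}\,\frac{1+\rho^2}{1-\rho^2}.
\label{range}
\end{equation}
It enters $Q$ with coefficient $\sigma_1-\sigma_2\le0.33$. The same argument applied to the wide gap next to the third doublet adds less than one part in $10^3$.

We adopt the red-giant limit $\mu\le1.2\times10^{-12}\mu_B$ \cite{cr} and $B_c\le7$ MG. The latter was derived for toroidal fields \cite{fg}, and we take it as a hypothesis for all geometries. At these limits $\rho=0.0576\,(E/10\ {\rm MeV})$, and $\langle Q\rangle$ stays in an interval of length $3.6\times10^{-4}$. For this or any smaller $\mu B_c$,
\begin{equation}
A_{\rm core}\le5.2\times10^{-4}\left(\frac{\mu B_c}{8.4\times10^{-6}\mu_B\,{\rm G}}\right)^2 .
\label{core}
\end{equation}
This establishes Eq.~\ref{main} for large-scale fields, with $A_{\rm cz}=0$.

The core term is a real effect. Take two flavors, $N_n=0$, and a field of fixed direction. Then $\nu_\mu$ and $\bar\nu_\mu$ are degenerate. The $\nu_e$ couples to one combination of them, with strength $(\frac14\Delta^2\sin^22\theta_{12}+b^2)^{1/2}$, and the $\bar\nu_e$ couples to the orthogonal one, a decoupling known from Ref.~\cite{akh}. If the field fades slowly inside the sun, no antineutrino emerges, and yet
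\begin{equation}
q_1=\frac12+\frac{\Delta\cos2\theta_{12}-V}{2(\omega_-^2+4b^2)^{1/2}}
\end{equation}
depends on $B_\perp$. At core density and 10 MeV the change is about a twentieth of Eq.~\ref{range}, so Eq.~\ref{core} is conservative.

The frequencies of the core term are also fixed. If $\mathbf n$ points to the earth, $B_\perp^2=B^2-(\mathbf B\cdot\mathbf n)^2$. To leading order $\langle Q\rangle$ thus varies as $K_{ab}n_an_b$, where $K_{ab}$ is a weighted source average of $B_aB_b$. For a field that rotates rigidly at sidereal frequency $f_c$, this tensor contains only the frequencies 0, $f_c$ and $2f_c$. For a circular orbit, $n_an_b$ contains only 0 and 2 y$^{-1}$. The lines therefore lie at $mf_c+k$, with $m=0,1,2$ and $k=0,\pm2$ y$^{-1}$, and all but the one at $2(f_c-1\,{\rm y}^{-1})$ would vanish without the $7^\circ$ tilt of the solar axis. The second harmonic of the synodic rate is favored, and the fundamental is absent. A uniform field inclined to the axis suffices to produce this line. For $f_c\simeq13.7$ y$^{-1}$, as in the radiative zone, it falls at 25.4 y$^{-1}$, the lower edge of the band searched in Ref.~\cite{cs1}.

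The field of the convection zone need not be large-scale. We now allow it arbitrary structure on the last $0.3R_\odot$ of each path in the sun. We require only that the rms of $B_\perp$ along this part be at most 100 kG, with at most 300 kG at its inner end. That is ten times the equipartition field \cite{friedland}, and it admits a layer $0.03R_\odot$ thick at the helioseismic limit of 300 kG \cite{antia}. With $s$ the distance along the path,
\begin{equation}
\Theta=\!\int\! b\,ds\le0.74,\quad J=\!\int\! b^2ds\le5.2\times10^{-16}\ {\rm eV}.
\label{theta}
\end{equation}

A neutrino enters this layer in doublet $i$ with probability $q_i$. If it then leaves as $\bar\nu_j$ with probability $F_{ij}$ and as $\nu_j$ with probability $G_{ij}$, we have $p=\sum_{ij}q_iF_{ij}u_j$ and
\begin{equation}
Q-\Gamma=\sum_{ij}q_i\left[F_{ij}(\sigma_i-\bar\sigma_j)+G_{ij}(\sigma_i-\sigma_j)\right].
\label{loss}
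\end{equation}
By Eq.~\ref{cs}, the coefficients of $F_{ii}$, $F_{12}$ and $F_{21}$ are at most $2.6u_j$ in modulus, so these terms are covered as before. We must still bound the transitions into and out of the third doublet, and the double flips $G_{12}$ and $G_{21}$.

Let $S$ be the evolution operator obtained by deleting the off-diagonal elements of the matter potential from Eq.~\ref{ham}. In this layer $V\le1.4\times10^{-14}$ eV, less than 1\% of $\Delta$, and $\int V^2ds\le4.5\times10^{-14}$ eV. The matter eigenstates follow the density adiabatically. Since $\sqrt{u_1u_2}=0.451$, they differ from the mass states by an angle $\alpha\le0.46V/\Delta$. In their basis the true Hamiltonian differs from the generator of $S$ by at most $2\alpha b$ in the magnetic term and $0.21V^2/\Delta$ in the levels. Also, the field at the inner end turns the doublets by $b/\Delta$. Two unitary evolutions differ by no more than the integrated norm of the difference of their generators. The true final state therefore lies within
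\begin{equation}
\epsilon=6\times10^{-3}\,(E/10\ {\rm MeV})
\end{equation}
of $S\psi$, for some unit vector $\psi$ in the vacuum doublet $i$. The three contributions at 10 MeV are 2.6, 2.6 and 0.6, in units of $10^{-3}$.

Now let $\Pi$ project on the third vacuum doublet, let $\Pi'=1-\Pi$, and put $\eta(s)=\|\Pi'S(s)\Pi\|_2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. By unitarity this also equals $\|\Pi S(s)\Pi'\|_2$. At every $s$,
\begin{equation}
\int_{-\infty}^{\infty}\eta^2\,dx\le4\pi J/\delta .
\label{trace}
\end{equation}
This is a form of the trace formulas of inverse scattering theory \cite{zs}, and it can be derived directly. By shifting $M^2$, and reversing $x$ if necessary, we may take $M^2=0$ on the third doublet and $M^2\le-\delta$ on the rest. An $x$-independent change of phases removes the diagonal potential on the third doublet. Put $a=\Pi S\Pi$ and $C=\Pi'W\Pi$, so that $\|C\|_2^2\le2b^2$. Eliminating the other four components gives
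\[
1-a(s)=\!\!\iint\limits_{s''<s'<s}\!\!C^\dagger(s')S'(s',s'')C(s'')a(s'')\,ds'ds'',
\]
where $S'$ is the evolution of those four components alone. For complex $x$ with ${\rm Im}\,x=\tau>0$, we have $\|a\|\le1$ and $\|S'\|\le e^{-\tau\delta(s'-s'')}$. Young's inequality then gives $|{\rm tr}(1-a)|\le2J/\tau\delta$. The function $h=2\,{\rm Re\,tr}(1-a)$ is bounded, nonnegative and harmonic in the upper half plane, so by Poisson's formula
\[
\int_{-\infty}^{\infty}\frac{\tau^2h(x)}{\tau^2+x^2}\,dx=\pi\tau h(i\tau)\le4\pi J/\delta .
\]
For real $x$, $\eta^2={\rm tr}(1-a^\dagger a)\le h$, the difference being $\|1-a\|_2^2$. Letting $\tau\to\infty$ proves Eq.~\ref{trace}.

The density of the spectrum in $x$ is $2E^2w<36$ MeV. Equations~\ref{theta} and \ref{trace} therefore make the rms of $\eta(s)$ over energy less than 0.01, at every $s$. The probability of entering or leaving the third doublet is at most $\epsilon_3^2$, where $\epsilon_3=\eta+\epsilon$ at the surface has rms at most 0.016. These transitions contribute at most $0.76\epsilon_3^2$ to Eq.~\ref{loss}.

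For a neutrino that starts in doublet 1 or 2, the third doublet acts on the other four components as a source of norm at most $b\eta$. Their true final values thus lie within $\epsilon'=\int b\eta\,ds+\epsilon$ of $S'\psi$. By Minkowski's inequality the rms of $\epsilon'$ is at most $0.01\Theta+0.006\le0.0134$. The evolution $S'$ contains only $\mu_{12}$, and splits into the two-level systems $(\nu_1,\bar\nu_2)$ and $(\nu_2,\bar\nu_1)$. Each turns through an angle of at most $\Theta<\pi/4$. For $\psi$ in doublet 2, the $\nu_1$ and $\bar\nu_2$ components of $S'\psi$ both come from the $\bar\nu_2$ component of $\psi$, so the first is no larger than the second. It follows that $\sqrt{G_{21}}\le\sqrt{F_{22}}+\sqrt2\epsilon'$. Hence, with the same argument for doublet 1,
\begin{equation}
G_{21}\le2F_{22}+4\epsilon'^2,\qquad G_{12}\le2F_{11}+4\epsilon'^2 .
\label{double}
\end{equation}
Apart from a small remainder, double flips cannot occur without a comparable number of single ones.

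In Eq.~\ref{loss}, the $F_{11}$ and $G_{12}$ terms now sum to at most $(0.65+0.66)F_{11}+1.32\epsilon'^2$. The $F_{22}$ and $G_{21}$ terms have opposite signs, and the coefficient of $F_{22}$ is at most 0.31, so their sum has modulus at most $0.66F_{22}+1.32\epsilon'^2$. Since $1.31<2.6u_1$ and $0.66<2.6u_2$, Eq.~\ref{flip} is replaced by
\begin{equation}
|Q-\Gamma|\le2.6\,p+1.32\epsilon'^2+0.76\epsilon_3^2 .
\label{rough}
\end{equation}
The last two terms average to at most $4.4\times10^{-4}$, and multiplying by $2/\Gamma_0$ gives
\begin{equation}
A_{\rm cz}\le2.0\times10^{-3}.
\end{equation}
This completes the derivation of Eq.~\ref{main}.

KamLAND \cite{kl} finds $P<3.5\times10^{-5}$ (90\% CL), which we round up to $4\times10^{-5}$ to allow for the normalization of the $^8$B flux. Then
\begin{equation}
A\le
\begin{cases}
1.0\times10^{-3}&\text{for large-scale fields,}\\
3.0\times10^{-3}&\text{with arbitrary structure}\\[-2pt]
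&\text{in the convection zone.}
\end{cases}
\label{final}
\end{equation}
KamLAND covers only $E>8.3$ MeV. The Borexino limit $P<7.2\times10^{-5}$ \cite{bx} covers the whole Super-Kamiokande energy range, and gives $1.4\times10^{-3}$ and $3.4\times10^{-3}$. Both experiments assume an undistorted spectrum, and Eq.~\ref{final} inherits that assumption. Equations~\ref{flip} and \ref{rough} do not: they hold at each energy, and can be combined with binned flux limits, which would give a weaker number.

These limits apply to any modulation that persisted into the years of the antineutrino searches, and they do not require it to keep a steady phase. A transient confined to 1996--2001 is limited only by the weaker searches of that time. A 7\% amplitude then would have required $P>5\times10^{-3}$, more than a hundred times what KamLAND has allowed since 2002.

Unlike the direct limit, Eq.~\ref{final} is conditional on the neutrino model and on the stated moments and fields, and it involves no new analysis of data. It says nothing about Dirac or sterile neutrinos, or about the lower energies seen by the gallium experiments. Within the three-flavor Majorana theory, it excludes both the modulation of about 10\% proposed in Ref.~\cite{cs1}, if persistent, and the percent-level effect left open since. A rotational modulation of the $^8$B rate found by a future detector well above 0.3\% would therefore need another explanation, such as a spin flip into a state that does not interact.

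\begin{thebibliography}{99}
\bibitem{sk} K. Abe {\it et al.} (Super-Kamiokande), Phys. Rev. Lett. {\bf 132}, 241803 (2024); arXiv:2311.01159.
\bibitem{cs1} D.O. Caldwell and P.A. Sturrock, ``Further Evidence for Neutrino Flux Variability from Super-Kamiokande Data,'' arXiv preprint (May 2003).
\bibitem{rsfp} C.-S. Lim and W.J. Marciano, Phys. Rev. D {\bf 37}, 1368 (1988); E.Kh. Akhmedov, Phys. Lett. B {\bf 213}, 64 (1988).
\bibitem{yoo} J. Yoo {\it et al.} (Super-Kamiokande), Phys. Rev. D {\bf 68}, 092002 (2003).
\bibitem{cs2} D.O. Caldwell and P.A. Sturrock, Astropart. Phys. {\bf 23}, 543 (2005); hep-ph/0309191.
\bibitem{ren} L. Ren {\it et al.}, arXiv:2607.27979.
\bibitem{bv} A.B. Balantekin and C. Volpe, Phys. Rev. D {\bf 72}, 033008 (2005).
\bibitem{ap} E.Kh. Akhmedov and J. Pulido, Phys. Lett. B {\bf 553}, 7 (2003).
\bibitem{amm} E. Akhmedov and P. Mart\'inez-Mirav\'e, JHEP {\bf 10}, 144 (2022); arXiv:2207.04516.
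\bibitem{bakhti} P. Bakhti, S. Jana, C.-F. Kong, S. Shin and S. Yun, arXiv:2609.14446.
\bibitem{miranda} O.G. Miranda, T.I. Rashba, A.I. Rez and J.W.F. Valle, Phys. Rev. Lett. {\bf 93}, 051304 (2004).
\bibitem{friedland} A. Friedland, hep-ph/0505165.
\bibitem{cp} B.C. Chauhan and J. Pulido, JHEP {\bf 06}, 008 (2004); hep-ph/0402194.
\bibitem{ssm} J.N. Bahcall, A.M. Serenelli and S. Basu, Astrophys. J. {\bf 621}, L85 (2005).
\bibitem{bh} J.N. Bahcall and B.R. Holstein, Phys. Rev. C {\bf 33}, 2121 (1986).
\bibitem{sno} B. Aharmim {\it et al.} (SNO), Phys. Rev. C {\bf 88}, 025501 (2013).
\bibitem{mathias} R. Mathias, SIAM J. Matrix Anal. Appl. {\bf 19}, 541 (1998).
\bibitem{fg} A. Friedland and A. Gruzinov, Astrophys. J. {\bf 601}, 570 (2004).
\bibitem{kato} T. Kato, J. Phys. Soc. Jpn. {\bf 5}, 435 (1950); J.E. Avron, R. Seiler and L.G. Yaffe, Commun. Math. Phys. {\bf 110}, 33 (1987).
\bibitem{cr} F. Capozzi and G. Raffelt, Phys. Rev. D {\bf 102}, 083007 (2020).
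\bibitem{akh} E.Kh. Akhmedov, Phys. Lett. B {\bf 255}, 84 (1991); E.Kh. Akhmedov, S.T. Petcov and A.Yu. Smirnov, Phys. Rev. D {\bf 48}, 2167 (1993).
\bibitem{antia} H.M. Antia, S.M. Chitre and M.J. Thompson, Astron. Astrophys. {\bf 360}, 335 (2000).
\bibitem{zs} V.E. Zakharov and A.B. Shabat, Sov. Phys. JETP {\bf 34}, 62 (1972).
\bibitem{kl} S. Abe {\it et al.} (KamLAND), Astrophys. J. {\bf 925}, 14 (2022).
\bibitem{bx} M. Agostini {\it et al.} (Borexino), Astropart. Phys. {\bf 125}, 102509 (2021); arXiv:1909.02422.
\end{thebibliography}

\end{document}
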